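\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Hyperbolic Anderson equations with time-fractional Gaussian noise:
exact intermittency in Stratonovich and Skorohod regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact long time and high moment asymptotics of the hyperbolic
Anderson equation in dimensions $d\le3$, for a Gaussian noise that is
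fractional in time and has a homogeneous spatial covariance. Both the
Stratonovich and the Skorohod equation are treated, each in its whole range
of solvability. In the Stratonovich regime we obtain every real moment of
order $p\ge1$ and every signed integer moment. This settles a conjecture of
X.~Chen: its dependence on $t$ and $p$ is correct, but its constant is too
large. The proof applies the Laplace transform method of Chen and Hu on time
blocks, with a Laplace parameter that is chosen for each block according to
the noise.
\end{abstract}

\section{Introduction}

This paper is about the growth of the moments of the hyperbolic Anderson
equation
\begin{equation}\label{ham}
\begin{cases}
\partial_t^2u(t,x)=\Delta u(t,x)+\dot W(t,x)u(t,x),&(t,x)\in\R^+\times\R^d,\\
u(0,x)=1,\quad \partial_tu(0,x)=0,&x\in\R^d,
\end{cases}
\end{equation}
where $d=1,2,3$ and $\dot W$ is a centered generalized Gaussian field with
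\begin{equation}\label{cov}
\Cov\big(\dot W(s,x),\dot W(s',x')\big)=|s-s'|^{-\alpha_0}\gamma(x-x'),
\qquad 0<\alpha_0<1 .
\end{equation}
The spatial covariance $\gamma\ne0$ is a non-negative function or measure.
It has a spectral measure $\mu$ and is homogeneous of some degree $-\alpha<0$:
\begin{equation}\label{hom}
\gamma(x)=\int_{\R^d}e^{i\xi\cdot x}\mu(d\xi),\qquad
\gamma(cx)=c^{-\alpha}\gamma(x),\quad c>0 .
\end{equation}
Examples are $|x|^{-\alpha}$, $\prod_j|x_j|^{-\alpha_j}$, and the white noise
$\delta_0$, for which $\alpha=d$.

The product in \eqref{ham} has two standard meanings. With the Wick product
(Skorohod regime) the equation is solvable exactly when $\alpha+\alpha_0<3$,
by Chen, Deya, Song and Tindel \cite{CDST}. With the ordinary product
(Stratonovich regime) X.~Chen \cite{XC} showed that the corresponding
condition is $\alpha+\alpha_0<2$.

For time-independent noise the exact moment asymptotics are due to Balan,
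L.~Chen and X.~Chen \cite{BCC} in the Skorohod regime and to Chen and Hu
\cite{CH} in the Stratonovich regime. Guo, Song and Wu \cite{GSW} repaired a
step in the lower bound of \cite{CH} and reached all real $p\ge2$. For the
noise \eqref{cov}, Balan and Conus \cite{BC} found the order of growth of the
Skorohod moments when $\alpha<2$.

To describe what is known about the exact limits, write
\[
\|\rho\|^2=\int_{([0,1]\times\R^d)^2}
\frac{\gamma(x-x')}{|s-s'|^{\alpha_0}}\rho(s,x)\rho(s',x')\,ds\,dx\,ds'dx',
\qquad {\cal F}_d=\{g\in W^{1,2}(\R^d):\|g\|_2=1\}.
\]
X.~Chen \cite[(1.19)]{XC} conjectured that the Stratonovich solution satisfies
\begin{equation}\label{conj}
\lim_{t\to\infty}t^{-\frac{4-\alpha-\alpha_0}{3-\alpha}}\log\E u^p(t,x)
=p^{\frac{4-\alpha}{3-\alpha}}\cE_*,\qquad p=1,2,\cdots,
\end{equation}
where
\begin{gather*}
\cE_*=(3-\alpha)\bigg(\frac{2(4-\alpha-2\alpha_0)^{\frac{4-\alpha-2\alpha_0}2}}
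{(4-\alpha-\alpha_0)^{4-\alpha-\alpha_0}}
\Big(\frac{\cM}{4-\alpha}\Big)^{\frac{4-\alpha}2}\bigg)^{\frac1{3-\alpha}},\\
\cM=\sup\Big\{\|g^2\|-\int_0^1\!\!\int_{\R^d}|\nabla_xg|^2dx\,ds:\
g(s,\cdot)\in{\cal F}_d\text{ for all }s\Big\}\in(0,\infty).
\end{gather*}
Two recent works are closest to ours. L.~Chen \cite{LC} obtained a variational
formula for the limit for the \emph{second} Stratonovich moment. Balan,
L.~Chen and Wang \cite{BCW} obtained the Skorohod limits for all $p\ge2$ when
$d=1$ and $\gamma(x)=|x|^{-\alpha}$, $0<\alpha<1$.

Our constant has the form found in \cite{BCW}. Let $\cP$ be the cone of
non-negative functions on $[0,1]\times\R^d$ that are restrictions of Schwartz
functions. For $\rho\in\cP$ and for bounded $v\ge0$ on $\R^d$, put
\[
V_\rho(s,\cdot)=\int_0^1\frac{\gamma*\rho(s',\cdot)}{|s-s'|^{\alpha_0}}ds',\qquad
\kappa(v)=\Big(\sup_{g\in{\cal F}_d}\int_{\R^d}\big(vg^2-|\nabla g|^2\big)dx\Big)^{1/2},
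\]
and define
\begin{equation}\label{defE}
\cE=\sup_{\rho\in\cP}\Big\{\int_0^1\kappa\big(V_\rho(s,\cdot)\big)ds
-\frac12\|\rho\|^2\Big\}.
\end{equation}
We shall see that $0<\cE<\infty$ whenever $\alpha<3$.

\begin{theorem}\label{th1}
Let $d=1,2,3$ and $\alpha+\alpha_0<2$. The Stratonovich solution satisfies
\begin{align}
\lim_{t\to\infty}t^{-\frac{4-\alpha-\alpha_0}{3-\alpha}}\log\E|u(t,x)|^p
&=p^{\frac{4-\alpha}{3-\alpha}}\cE,\qquad p\in[1,\infty),\label{St}\\
\lim_{p\to\infty}p^{-\frac{4-\alpha}{3-\alpha}}\log\E|u(t,x)|^p
&=t^{\frac{4-\alpha-\alpha_0}{3-\alpha}}\cE,\qquad t>0.\label{Sp}
\end{align}
For $p=1,2,\cdots$, \eqref{St} also holds with $\E u^p(t,x)$ in place of
$\E|u(t,x)|^p$.
\end{theorem}

\begin{theorem}\label{th2}
Let $d=1,2,3$ and $\alpha+\alpha_0<3$. The Skorohod solution satisfies
\eqref{Sp} and
\begin{equation}\label{Kt}
\lim_{t\to\infty}t^{-\frac{4-\alpha-\alpha_0}{3-\alpha}}\log\E|u(t,x)|^p
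=p(p-1)^{\frac1{3-\alpha}}\cE,\qquad p\in[2,\infty).
\end{equation}
\end{theorem}

Theorem \ref{th2} includes the range $\alpha\ge2$, where Dalang's condition
fails. An example is the noise that is white in space in $d=2$.
Theorem \ref{th1} decides the conjecture.

\begin{corollary}\label{co1}
For $\alpha+\alpha_0<2$, \eqref{conj} holds for every $p$ with $\cE$ in place
of $\cE_*$. It holds for no $p$ as stated, because
\begin{equation}\label{comp}
\cE\le\frac{3-\alpha}2\Big(\frac{2\cM^{1/2}}{4-\alpha}\Big)^{\frac{4-\alpha}{3-\alpha}}<\cE_* .
\end{equation}
\end{corollary}

The case $p=1$ of \eqref{conj} is stated as Theorem 1.2 in \cite{XC}, so the
constant in that statement also has to be replaced by $\cE$. From \cite{XC}
we use only the construction of the solution.

\begin{corollary}\label{co2}
In the setting of either theorem, for every $t>0$,
\[
\lim_{y\to\infty}y^{-(4-\alpha)}\log\P\{|u(t,x)|\ge e^y\}
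=-\frac{(3-\alpha)^{3-\alpha}}{(4-\alpha)^{4-\alpha}}\,
\cE^{-(3-\alpha)}t^{-(4-\alpha-\alpha_0)} .
\]
\end{corollary}

We now describe the method. The key idea of Chen and Hu \cite{CH} is that the
Laplace transform in time turns the wave kernel into the Brownian resolvent,
while all terms of the moment expansion stay non-negative. Here the optimal
potential changes with time, so we cut time into blocks and give each block
its own Laplace parameter, chosen after conditioning on the slow part of the
noise. The same idea, with a complex parameter, bounds the mass that $\mu$
gives to translated spherical shells (Lemma \ref{shell}). This lets us remove
the rough part of the noise up to the threshold of solvability. The lower
bound meets a different obstacle: $u$ changes sign, so a Cameron--Martin shift
does not bound $\E u$ from below. We bound the expansion from below by an even
power of a shorter one (Lemma \ref{low}).

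Several ingredients come from elsewhere. The rate $\int_0^1\kappa\,ds$, and the
use of a complex noise together with Borell's inequality, appear in
\cite{BCW}. Time blocks, damped wave norms and Gaussian operator bounds also
appear in \cite{LC}. The hypercontractive reduction to second moments is due
to L\^e \cite{Le} and, for Stratonovich equations, to \cite{GSW}. Our weighted
norms are of Bourgain and Klainerman--Machedon type, and Lemma \ref{pair}(i)
is a form of an estimate of Buchholz \cite{Bu}.

Section 2 sets up the expansions. Section 3 studies one time block, and
Section 4 combines the blocks into a moment bound. The theorems are proved in
Section 5. The appendix contains the properties of $\cE$, including
\eqref{comp}, and two bounds on pair partitions.

\section{Expansions and approximations}

We write $z=(s,x)$, $\zeta=(\tau,\xi)$, $e_\zeta(z)=e^{i\zeta\cdot z}$,
$\langle y\rangle=(1+|y|^2)^{1/2}$, $B_R=\{|x|\le R\}$ and
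\[
\beta=4-\alpha-\alpha_0>1,\qquad \sigma=\sigma_T=T^{-(1-\alpha_0)/2},
\qquad\text{so that}\quad\sigma^2T^\beta=T^{3-\alpha}.
\]
Let $\cE(r)$ be \eqref{defE} with $\frac1{2r}$ in place of $\frac12$.
By Lemma \ref{var}, $\cE(r)=r^{1/(3-\alpha)}\cE$.

\subsection{Green's function}

For $d\le3$ the wave kernel $G(s,dx)$ is a non-negative measure on $B_s$ with
Fourier transform $\sin(s|\xi|)/|\xi|$. We also write $G$ for the operator
$G\psi(t,x)=\int_0^\infty\!\int\psi(t-s,x-y)G(s,dy)ds$. The convolution kernel
of $G^2$ is
\begin{equation}\label{G2}
c_d(s^2-|x|^2)^{(3-d)/2}1_{\{s>|x|\}},\qquad c_d>0 .
\end{equation}
The identity behind \cite{CH} is that, for $\lambda>0$,
\begin{equation}\label{lap}
\int_0^\infty e^{-\lambda s}G(s,\cdot)\,ds\quad\text{is the kernel of}\quad
Q_\lambda=(\lambda^2-\Delta)^{-1}.
\end{equation}
Its complex form is $e^{-\lambda s}G\psi=R_\lambda(e^{-\lambda s}\psi)$, where
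$R_\lambda$ is the Fourier multiplier on $\R^{1+d}$ given by
\begin{equation}\label{R}
R_\lambda(\tau,\xi)=\frac1{(\lambda+i\tau)^2+|\xi|^2}
=\frac1{(\lambda+i\tau+i|\xi|)(\lambda+i\tau-i|\xi|)} .
\end{equation}

For a locally bounded complex potential $V$, set to zero at negative times,
let
\[
F_n(V;t,x)=(GV)^n1\,(t,x),\qquad F(V;t,x)=\sum_{n\ge0}F_n(V;t,x).
\]
If $|V|\le a$ on the backward light cone of $(t,x)$, then
$|F_n|\le a^nt^{2n}/(2n)!$. When $V$ is a continuous Gaussian field, the series
may therefore be rearranged and integrated term by term.

\subsection{The two solutions}

Let $\pi(d\omega)=\Gamma(\alpha_0)^{-1}\omega^{\alpha_0-1}d\omega$. Then
$|s|^{-\alpha_0}=\int_0^\infty e^{-\omega|s|}\pi(d\omega)$, and this function
has spectral measure $\nu_0(d\tau)=c|\tau|^{\alpha_0-1}d\tau$. For
$\epsilon=(\epsilon_0,\epsilon_1)$ let $W_\epsilon$ be the smoothed noise of
\cite[Section 2.2]{XC}. It is a continuous stationary Gaussian field with
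covariance $\gamma^0_\epsilon(s)\gamma_\epsilon(x)\ge0$, where
\[
\gamma^0_\epsilon(s)=\int_0^{1/\epsilon_0}e^{-\omega|s|}\pi(d\omega),\qquad
\gamma_\epsilon(x)=\int_{\R^d}e^{i\xi\cdot x-\epsilon_1|\xi|^2}\mu(d\xi).
\]
Its spectral measure is finite and is dominated by $\nu_0\otimes\mu$.

In the Stratonovich regime let $u_{n,\epsilon}(t,x)=F_n(W_\epsilon;t,x)$. In
the Skorohod regime let $u_{n,\epsilon}(t,x)$ be the projection of this
variable on the $n$-th Wiener chaos. Under the respective condition on
$\alpha+\alpha_0$, the solution is
\begin{equation}\label{sol}
u(t,x)=\sum_{n\ge0}u_n(t,x),\qquad
u_n(t,x)=\lim_{\epsilon\to0}u_{n,\epsilon}(t,x)\quad\text{in }L^2 .
\end{equation}
For the Stratonovich regime this is \cite[Theorem 1.1 and Section 4]{XC}. For
the Skorohod regime it is the chaos expansion of \cite[Theorem 3.1]{CDST}.
These variables are polynomials of degree at most $n$, so
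$\|\cdot\|_p\le(p-1)^{n/2}\|\cdot\|_2$ for $p\ge2$, and $u_{n,\epsilon}\to u_n$
in every $L^p$. A change of variables gives, for $k>0$,
\begin{equation}\label{scal}
\big(u_{n,\epsilon}(t,x)\big)_{n}\overset d=
\big(k^{-n\beta/2}u_{n,\epsilon'}(kt,0)\big)_n,\qquad
\epsilon'=(k\epsilon_0,k^2\epsilon_1),
\end{equation}
and the same relation for $(u_n)$.

\subsection{Gaussian tools}

We use the following consequences of Wick's formula, and of the
Cameron--Martin formula with H\"older's inequality (see \cite{J}).
\begin{enumerate}
\item[(G1)] Let $X$ be a Gaussian field with non-negative mean and covariance.
Then $\E\prod_jX(z_j)$ is non-negative, and it increases when the mean and
the covariance increase pointwise. If the factors are divided into groups, it
is at least the product of the expectations of the groups.
\item[(G2)] If $(X,\cZ)$ is jointly Gaussian, $\cZ$ is scalar and $p>1$, then
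\[
\|\Phi(X)\|_p\ge\exp\Big\{-\frac{\Var\cZ}{2(p-1)}\Big\}\,
\E\Phi\big(X+\Cov(X,\cZ)\big).
\]
\end{enumerate}

Let $\tilde W_\epsilon$ be an independent copy of $W_\epsilon$. In the
Stratonovich regime we take $p\ge1$, put $p^*=p$, and call every $b\in[0,1]$
\emph{admissible}. In the Skorohod regime we take $p\ge2$, put $p^*=p-1$, and
call only $b=1$ admissible.

\begin{lemma}\label{hyp}
Let $r=p\wedge2$. For some admissible $b$ depending only on $p$,
\[
\|u_{n,\epsilon}(t,x)\|_p\le(p^*/r)^{n/2}
\|F_n(W_\epsilon+ib\tilde W_\epsilon;t,x)\|_r .
\]
\end{lemma}

\begin{proof}
In the Stratonovich regime with $p\le2$, take $b=0$. Otherwise let $P_k$ be the
$k$-th chaos component of $F_n(W_\epsilon;t,x)$. In Wick's formula for
$\E F_n^2$, the pair partitions with exactly $k$ pairs joining the two factors
sum to $\|P_k\|_2^2$. For the field $a(W_\epsilon+ib\tilde W_\epsilon)$ and the
product $F_n\overline{F_n}$, each such pair has weight $a^2(1+b^2)$, and every
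other pair has weight $a^2(1-b^2)$. Hence
\[
a^{2n}\|F_n(W_\epsilon+ib\tilde W_\epsilon;t,x)\|_2^2=
\begin{cases}\sum_k(p-1)^k\|P_k\|_2^2,&a^2=\frac p2,\ b^2=\frac{p-2}p,\\[2pt]
(p-1)^n\|P_n\|_2^2,&a^2=\frac{p-1}2,\ b=1.\end{cases}
\]
By Nelson's hypercontractivity these bound $\|\sum_kP_k\|_p^2$ and
$\|P_n\|_p^2$, respectively.
\end{proof}

\section{Laplace transform on a time block}

Fix $\vartheta\in(0,\frac12]$ such that $q=2-2\vartheta$ satisfies
$\alpha+\alpha_0<q+1$. In the Stratonovich regime we take $\vartheta=\frac12$;
in the Skorohod regime any small $\vartheta$ will do. Fix also
$\alpha_1\in(\alpha_0,1)$ with $\alpha+\alpha_1<q+1$.

Let $\cX_\lambda$ be the Hilbert space of functions on $\R^{1+d}$ with norm
\[
\|\psi\|_{\cX_\lambda}=\big\||R_\lambda|^{-\vartheta}(e^{-\lambda s}\psi)\big\|_2
\ge\lambda^{2\vartheta}\|e^{-\lambda s}\psi\|_2 .
\]
We identify it with $L^2(\R^{1+d})$ through this formula. For bounded $V$, the
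operator $GV$ on $\cX_\lambda$ then becomes the unitary multiplier
$R_\lambda/|R_\lambda|$ times
\[
K_\lambda(V)=|R_\lambda|^{1-\vartheta}\,V\,|R_\lambda|^{\vartheta}.
\]
Operator norms without a subscript are taken in $L^2$. Let $\cK$ be the space
of bounded functions $v(x)=\int e^{i\xi\cdot x}\hat v(\xi)\mu(d\xi)$ with
complex $\hat v\in L^1(\mu)\cap L^2(\mu)$, and put
$\|v\|_\cK=\|\hat v\|_{L^2(\mu)}$.

\subsection{Bounds for one factor of the noise}

\begin{lemma}\label{shell}
Uniformly over all translates $\mu'$ of $\mu$ and all $0<\lambda\le\tau$,
\[
\mu'\{|\xi|\le\lambda\}\le C\lambda^\alpha,\qquad
\mu'\big\{\big||\xi|-\tau\big|\le\lambda\big\}\le C\tau^q\lambda^{\alpha-q}.
\]
\end{lemma}

\begin{proof}
Let $k,k_0$ be finite signed measures on $\R^d$ with $|k|\le k_0$ and with
non-negative Fourier transforms. Since $\gamma_\epsilon\ge0$, we have
$|\int e^{-i\xi'\cdot x}\gamma_\epsilon\,dk|\le\int\gamma_\epsilon\,dk_0$ for
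every $\xi'$. Writing both sides in Fourier variables and letting
$\epsilon\to0$ gives $\int\hat k\,d\mu'\le\int\hat k_0\,d\mu$. As
$\mu(B_\lambda)=c\lambda^\alpha$, a Gaussian $k=k_0$ gives the first bound.

For the second, use $|\sin y|\le2(1-e^{-y})$ for $y\ge0$ and take
\[
k=\int_0^\infty e^{-\lambda s}\sin(\tau s)G(s,\cdot)ds,\qquad
k_0=2\int_0^\infty\big(e^{-\lambda s}-e^{-(\lambda+\tau)s}\big)G(s,\cdot)ds .
\]
Then $\hat k=-\operatorname{Im}R_\lambda(\tau,\cdot)
=2\lambda\tau|R_\lambda(\tau,\cdot)|^2$, which is at least
$(10\lambda\tau)^{-1}$ on the shell. By \eqref{lap}, $q\ge1$ and $\alpha<q+1$,
\[
\int\hat k_0\,d\mu=\int_\lambda^{\lambda+\tau}\!\!\int
\frac{4y\,\mu(d\xi)}{(y^2+|\xi|^2)^2}dy
=C\int_\lambda^{\lambda+\tau}y^{\alpha-3}dy\le C\tau^{q-1}\lambda^{\alpha-1-q}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{vertex}
\begin{enumerate}
\item[(i)] For $v\in\cK$ and $\lambda>0$,
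\[
\big\||R_\lambda|^{1-\vartheta}v\big\|\le C\lambda^{\frac\alpha2-q}\|v\|_\cK,\quad
\big\|Q_\lambda|v|\big\|\le C\lambda^{\frac\alpha2-2}\|v\|_\cK,\quad
\kappa(|v|)\le C\|v\|_\cK^{\frac2{4-\alpha}} .
\]
\item[(ii)] There are numbers $\iota_M\to0$ $(M\to\infty)$ with the following
property. Let $\nu\in\{\delta_0,\nu_0\}$ and $\lambda\ge1$. Let $a(s)$ and
$\phi(x)$ be bounded by $1$, with $\phi$ $1$-Lipschitz. Then
\begin{align}
\int\|K_\lambda(a\phi e_\zeta)\psi\|_2^2\,\nu(d\tau)\mu(d\xi)
&\le C\lambda^{-1}\|\psi\|_2^2,\label{v1}\\
\int\|K_\lambda(a\phi e_\zeta)\psi\|_2^2\,(1-e^{-|\xi|^2/M})\,\nu(d\tau)\mu(d\xi)
&\le\iota_M\lambda^{-1}\|\psi\|_2^2.\label{v2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{R}, $|R_1(\tau,\xi)|^q\le\langle\xi\rangle^{-q}
\sum_\pm\langle\tau\pm|\xi|\rangle^{-1}$. Also
$\int\langle\tau+y\rangle^{-1}\nu(d\tau)\le C\langle y\rangle^{\alpha_1-1}$.
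Hence
\[
\int|R_1(\tau+\tau',\xi)|^q\nu(d\tau)\le Ch(\xi),\qquad
h(\xi)=\langle\xi\rangle^{-q}\big\langle|\xi|-|\tau'|\big\rangle^{\alpha_1-1}.
\]
We claim that $\int h\,d\mu'\le C$, uniformly in $\tau'$ and in the translate
$\mu'$. If $|\tau'|\le2$ or $||\xi|-|\tau'||\ge|\tau'|/2$, then
$h\le C\langle\xi\rangle^{\alpha_1-1-q}$, and we use the first bound of
Lemma \ref{shell} on dyadic balls. Elsewhere
$\langle\xi\rangle\ge|\tau'|/2$, and we use the second bound on shells of width
$2^j\le|\tau'|$. Each part is at most
$C\sum_{j\ge0}2^{j(\alpha+\alpha_1-1-q)}$, which proves the claim. By scaling
and Plancherel's identity,
\begin{equation}\label{col}
\int\big\||R_\lambda|^{1-\vartheta}e_\zeta\psi\big\|_2^2\,\nu(d\tau)\mu(d\xi)
\le C\|\psi\|_2^2\times
\begin{cases}\lambda^{\alpha-2q},&\nu=\delta_0,\\
\lambda^{\alpha+\alpha_0-2q},&\nu=\nu_0.\end{cases}
\end{equation}

The Cauchy--Schwarz inequality now gives the first bound of (i). The second
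follows in the same way from $\|Q_\lambda|v|\|=\|Q_\lambda v\|$ and
$\int(\lambda^2+|\xi|^2)^{-2}d\mu'\le C\lambda^{\alpha-4}$. If
$\|Q_\lambda|v|\|\le1$, then comparing spectral radii gives
$Q_\lambda^{1/2}|v|Q_\lambda^{1/2}\le1$, that is, $\kappa(|v|)\le\lambda$.
This gives the third bound.

Since $|R_\lambda|\le\lambda^{-2}$, \eqref{col} gives \eqref{v1} with the
better factor $\lambda^{-\beta}$. As $\beta>1$, for \eqref{v2} it suffices to
bound its left side by $o(1)\|\psi\|_2^2$, uniformly in $\lambda\ge1$. We have
$|R_\lambda|\le|R_1|\le\langle\xi\rangle^{-1}$, and multiplication by $a\phi$
is uniformly bounded on $L^2(\R;H^\vartheta(\R^d))$. So it is enough that
\[
\sup_{\tau',\xi'}\ \langle\xi'\rangle^{-2\vartheta}
\int h(\xi+\xi')(1-e^{-|\xi|^2/M})\mu(d\xi)\longrightarrow0 .
\]
For $|\xi'|>M'$ the expression is at most $C(M')^{-2\vartheta}$. For
$|\xi'|\le M'$ we have $h(\xi+\xi')\le C_{M'}h(\xi)$. The radial part of $\mu$
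is $cy^{\alpha-1}dy$, so $\int_{|\xi|>R}h\,d\mu\le CR^{\alpha+\alpha_1-1-q}$
for $R\ge1$, uniformly in $\tau'$. The region $|\xi|\le R$ contributes at most
$CR^2/M$. Let $M$, then $R$, then $M'$ tend to infinity.
\end{proof}

\subsection{Growth over one block}

Let $0<\delta\le1$ and let $I$ be a time interval of length $L\ge3$. All blocks
will act on the same space $\cX_\delta$. The next lemma gives the cost of
using another parameter inside $I$.

\begin{lemma}\label{change}
For $\lambda\ge\delta$ there are operators $J:\cX_\delta\to\cX_\lambda$ and
$J':\cX_\lambda\to\cX_\delta$ with
$\|J\|\|J'\|\le C_\delta Le^{\lambda(L+3)}$, such that $1_IJ=1_I$ and
$J'G1_I=G1_I$.
\end{lemma}

\begin{proof}
Let $\chi(s)$ be smooth, equal to $1$ on $I$ and supported within distance $1$
of $I$, with derivatives bounded independently of $L$. With
$\Box=\partial_s^2-\Delta$, put $J\psi=\chi\psi$ and $J'\psi=G(\chi\Box\psi)$.
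Note that $\|\psi\|_{\cX_\lambda}=\||R_\lambda|^{1-\vartheta}(e^{-\lambda s}\Box\psi)\|_2$.
By \eqref{R},
\[
|R_\lambda|\le|R_\delta|\le(\lambda/\delta)^2|R_\lambda|,\qquad
|R_\delta(\tau+\tau',\xi)|\le(1+|\tau|/\delta)^2|R_\delta(\tau',\xi)| .
\]
By the last inequality, multiplication by $f(s)$ has norm at most
$C\int(1+|\tau|/\delta)^2|\hat f|d\tau\le C_\delta\|f\|_{H^3}$ for each of the
Fourier weights $|R_\delta|^{-\vartheta}$ and $|R_\delta|^{1-\vartheta}$.
Therefore
\[
\|J\|\|J'\|\le C_\delta\lambda^2\|\chi e^{(\delta-\lambda)s}\|_{H^3}
\|\chi e^{(\lambda-\delta)s}\|_{H^3}\le C_\delta(1+\lambda)^8Le^{\lambda(L+2)}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{block}
Let $V(s,x)=v(x)+\tilde v(s,x)$ with $v\in\cK$ and $\tilde v$ bounded, and let
$U=\sum_{n\ge0}(G1_IV)^n$. There is $C_0\ge1$, independent of $\delta$ and $L$,
such that the following holds with $\Lambda(y)=C_0(1+y)^{2/(4-\alpha)}$.
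\begin{enumerate}
\item[(i)] If $\|v\|_\cK+\|\tilde v\|_\infty\le y$, then
$\|U\|_{\cX_\lambda}\le2$ for all $\lambda\ge\Lambda(y)$, and
$\|U\|_{\cX_\delta}\le1+C_\delta Le^{\Lambda(y)(L+3)}$.
\item[(ii)] If $\|v\|_\cK\le A$ and $\|\tilde v\|_\infty\le\delta^2/2$, then
$\|U\|_{\cX_\delta}\le C_{\delta,A}Le^{L(\kappa(|v|)+\delta)}$.
\end{enumerate}
\end{lemma}

It matters later that no constant depends on $\|v\|_\infty$.

\begin{proof}
Lemma \ref{vertex}(i) gives $\|K_\lambda(1_IV)\|\le
C\lambda^{\alpha/2-2}\|v\|_\cK+\lambda^{-2}\|\tilde v\|_\infty\le\frac12$ for
$\lambda\ge\Lambda(y)$. Since $U-1=J'(U-1)J$, part (i) follows.

For (ii) take $\lambda=\kappa(|v|)+\delta$, which is bounded in terms of $A$.
Put $w=|v|+\delta^2/2$ and $H=\Delta+w$, so that $H\le\lambda^2-\delta^2/2$.
As $w$ is bounded, this implies $\|Q_\lambda^{1/2}wQ_\lambda^{1/2}\|<1$. Write
$\psi^*(x)=\|e^{-\lambda s}\psi(s,x)\|_{L^2(ds)}$. By $G\ge0$, Minkowski's
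inequality and \eqref{lap}, $(G\psi)^*\le Q_\lambda\psi^*$. Hence
\[
(U\psi)^*\le\sum_{n\ge0}(Q_\lambda w)^n\psi^*
=\psi^*+(\lambda^2-H)^{-1}w\,\psi^* .
\]
By Lemma \ref{vertex}(i) there is $\lambda'\ge\lambda$, depending only on $A$,
with $\|Q_{\lambda'}w\|\le\frac12$. Then
\[
(\lambda^2-H)^{-1}w=\Big(1+\frac{\lambda'^2-\lambda^2}{\lambda^2-H}\Big)
\sum_{n\ge1}(Q_{\lambda'}w)^n
\]
has norm at most $C_{\delta,A}$. Using $U-1=G1_IVU$ and Lemma \ref{vertex}(i),
\[
\|(U-1)\psi\|_{\cX_\lambda}
=\big\||R_\lambda|^{1-\vartheta}V1_Ie^{-\lambda s}U\psi\big\|_2
\le C_{\delta,A}\|e^{-\lambda s}\psi\|_2\le C_{\delta,A}\|\psi\|_{\cX_\lambda}.
\]
Lemma \ref{change} completes the proof.
\end{proof}

\section{A moment bound for the smoothed equation}

\begin{theorem}\label{up}
Let $1\le r\le2$ and $\eta>0$. There are $L$ and $M$ such that, for all large
$T\in L\mathbb N$,
\[
\int_{T-1}^T\E\big|F_n\big(\sigma(W_\epsilon+ib\tilde W_\epsilon);t,0\big)\big|^rdt
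\le e^{rT(\cE(r)+\eta)}
\]
for all $n\ge0$, all $\epsilon_0,\epsilon_1\le1/M$ and all admissible $b$.
\end{theorem}

Write $T=NL$, $I_j=[(j-1)L,jL)$ and $\Omega_T=[T-1,T]\times B_1$. In law,
$W_\epsilon$ is the sum of a slow field $W^\flat=W_{(T/M,1/M)}$ and an
independent continuous field $W^\sharp$ with covariance
\begin{equation}\label{sharp}
\Gamma^\sharp(s,x)=\iint e^{-\omega|s|+i\xi\cdot x}c(\omega,\xi)\pi(d\omega)\mu(d\xi),
\qquad 0\le c\le1\wedge\big(1_{\{\omega>M/T\}}+1-e^{-|\xi|^2/M}\big).
\end{equation}
Split $\tilde W_\epsilon$ in the same way. For $\varphi\in\R$ put
\[
V^\flat=e^{i\varphi}\sigma(W^\flat+ib\tilde W^\flat),\qquad
Z=e^{i\varphi}\sigma(W^\sharp+ib\tilde W^\sharp).
\]
All estimates in this section are uniform in $\varphi$, $b$ and $\epsilon$.

\subsection{Integrating the rough part}

\begin{lemma}\label{rough}
Let $V$ be deterministic, with $V=v_j+\tilde v_j$ on $I_j$ and
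$\|v_j\|_\cK+\|\tilde v_j\|_\infty\le y_j$. Let $U_j=\sum_n(G1_{I_j}V)^n$ and
$\mathsf w=\sigma^2+M^{\alpha_0-1}+\iota_M$. If $\mathsf w$ is small in terms
of $L$, then
\[
\Big(\E\int_{\Omega_T}|F(V+Z;z)|^2dz\Big)^{1/2}\le C_\delta T^2e^{\delta T}
\prod_{j=1}^N\Theta_j,
\]
where $\Theta_j=\|U_j\|_{\cX_\delta}+C_{\delta,L}\sqrt{\mathsf w}\,e^{\Lambda(y_j)(L+3)}$.
\end{lemma}

\begin{proof}
Only values in $[0,T]\times B_{T+1}$ affect $F$ on $\Omega_T$. So we may
multiply $Z$ by a compactly supported $1$-Lipschitz cutoff $\phi(x)$. We may
also replace the function $1$ in the definition of $F$ by a cutoff $\psi_0$
with $\|\psi_0\|_{\cX_\delta}\le C_\delta T^2$. Since $1_{I_j}G1_{I_l}=0$ for
$j<l$, on $\Omega_T$ we have
\[
F(V+Z;\cdot)=\sum_{k_1,\dots,k_N\ge0}S_N^{(k_N)}\cdots S_1^{(k_1)}\psi_0,
\qquad S_j^{(k)}=U_j(G1_{I_j}\phi Z\,U_j)^k .
\]

Fix $k_1,\dots,k_N$, call the product $S$, and choose the Laplace parameters
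\[
\lambda_j=\Lambda(y_j)+k_j .
\]
If $k_j\ge1$, then $S_j^{(k_j)}=J'S_j^{(k_j)}J$, where the middle factor acts
on $\cX_{\lambda_j}$. Thus $S_j^{(k_j)}$ is a product of $k_j$ copies of
$K_{\lambda_j}(1_{I_j}\phi Z)$ and of deterministic operators. By
Lemmas \ref{change} and \ref{block}(i), the norms of the latter have product
at most
\[
d_j=2^{k_j+1}C_\delta Le^{\lambda_j(L+3)} .
\]
If $k_j=0$, put $d_j=\|U_j\|_{\cX_\delta}$.

Expand $\E\langle S^*S\psi_0,\psi_0\rangle$ by Wick's formula. There are $2k_j$
noise factors from block $j$. A pair from blocks $j$ and $l$ produces the
kernel $\sigma^2\Gamma^\sharp(z-z')$, $s\in I_j$, $s'\in I_l$, times a scalar of
modulus at most $2$. We write this kernel as an integral of products, in one
of two ways.

If $|j-l|\le1$, we use the spectral measure of $\Gamma^\sharp$, which is
dominated by $\nu_0\otimes\mu$. If $|j-l|\ge2$, the blocks are at distance
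$D_{jl}=(|j-l|-1)L$ and
\[
e^{-\omega|s-s'|}=e^{-\omega D_{jl}}a_\omega(s)a'_\omega(s')\quad
\text{on }I_j\times I_l,\qquad 0\le a_\omega,a_\omega'\le1 .
\]
We insert this in \eqref{sharp}, and regard $e^{-\omega D_{jl}}c\,d\pi\,d\mu$
as the integrating measure.

We apply Lemma \ref{pair}(i). It needs a bound on the right member of each
pair and on the adjoint of the left member. In the Stratonovich regime
$K_\lambda(f)^*=K_\lambda(\bar f)$, so Lemma \ref{vertex}(ii) provides both. In
the Skorohod regime $b=1$, so $\E Z(z)Z(z')=0$. Only pairs with left member in
$S^*$ and right member in $S$ survive, and Lemma \ref{vertex}(ii) again
provides both. We use it with $\nu=\nu_0$ for $|j-l|\le1$, and with
$\nu=\delta_0$ at each fixed $\omega$ otherwise. Each pair then contributes at
most $(\lambda_j\lambda_l)^{-1/2}\mathsf w_{jl}$, where
\[
\mathsf w_{jl}=\begin{cases}C\sigma^2,&|j-l|\le1,\\
C\sigma^2\int e^{-\omega D_{jl}}\big(1_{\{\omega>M/T\}}+\iota_M\big)\pi(d\omega),
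&|j-l|\ge2.\end{cases}
\]
Comparing sums with integrals and using $\sigma^2=T^{\alpha_0-1}$,
\[
\sum_l\mathsf w_{jl}\le C\sigma^2\Big(1+\int_{M/T}^\infty\frac{\pi(d\omega)}\omega
+\iota_M\int_0^Ts^{-\alpha_0}ds\Big)\le C\mathsf w .
\]
By Lemma \ref{pair}(ii) and $\lambda_j\ge k_j$,
\[
\E\|S\psi_0\|_{\cX_\delta}^2\le\|\psi_0\|_{\cX_\delta}^2
\prod_jd_j^2\Big(\frac{C\mathsf wk_j}{\lambda_j}\Big)^{k_j}
\le\|\psi_0\|_{\cX_\delta}^2\prod_jd_j^2(C\mathsf w)^{k_j}.
\]
Take square roots and sum over $k_1,\dots,k_N$. For each $j$ the terms with
$k_j\ge1$ form a geometric series of ratio $2e^{L+3}\sqrt{C\mathsf w}$.
Finally, $\|\psi\|_{L^2(\Omega_T)}\le C_\delta e^{\delta T}\|\psi\|_{\cX_\delta}$.
\end{proof}

\subsection{Integrating the slow part}

\begin{proof}[Proof of Theorem \ref{up}]
The term $F_n$ is the $n$-th Fourier coefficient of $F(V^\flat+Z;\cdot)$ in
$\varphi$. By Minkowski's inequality, stationarity in $x$ and Jensen's
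inequality, it suffices to prove
\begin{equation}\label{goal}
\E\,Y^r\le Ce^{rT(\cE(r)+\eta/2)},\qquad
Y=\Big(\E\Big[\int_{\Omega_T}|F(V^\flat+Z;z)|^2dz\,\Big|\,W^\flat,\tilde W^\flat\Big]\Big)^{1/2}.
\end{equation}
Below, $o(1)$ is deterministic and refers to $T\to\infty$ with all other
parameters fixed.

\emph{Step 1: the shape of $V^\flat$.} The field $\sqrt T\sigma W^\flat(Ts,x)$
has the law of $W_{(1/M,1/M)}$, which does not depend on $T$. Call its spectral
measure $\nu_M$ and its time covariance $\gamma^0_M$. Consider two independent
copies of it on $[0,1]\times B_{T+1}$. By stationarity and Fernique's theorem,
for large $T$ their joint supremum norm is at most $T^{1/4}$ with probability
at least $\frac12$. Borell's inequality \cite{Bo} states that a set of Gaussian
measure at least $\frac12$, enlarged by the Cameron--Martin ball of radius $y$,
has measure at least $1-e^{-y^2/2}$. Hence there is a random variable
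$\cR\ge0$, determined by $(W^\flat,\tilde W^\flat)$, with
\begin{equation}\label{borell}
\P\{\cR>y\}\le e^{-Ty^2/2},
\end{equation}
such that $|V^\flat(s,x)-f(s/T,x)|\le T^{-1/4}$ on $[0,T]\times B_{T+1}$ for
some
\[
f=\int e_\zeta\,\hat f(\zeta)\,\nu_M(d\zeta),\qquad\|\hat f\|_{L^2(\nu_M)}\le\cR .
\]
Indeed, $f=e^{i\varphi}(f_1+ibf_2)$ with real Cameron--Martin functions
$f_1,f_2$, and its squared norm is $\|f_1\|^2+b^2\|f_2\|^2$, where $b\le1$.

Let $V=V^\flat$ for $|x|\le T+1$ and $V(s,x)=f(s/T,x)$ elsewhere. Put
$v_j=f(j/N,\cdot)$, and $\tilde v_j=V-v_j$ on $I_j$. By Cauchy--Schwarz,
$|f(s,x)-f(s',x)|\le C_M\cR|s-s'|^{1/2}$, so
\begin{equation}\label{f1}
\|\tilde v_j\|_\infty\le o(1)(1+\cR),\qquad
\frac1N\sum_j\kappa(|v_j|)\le\int_0^1\kappa(|f(s,\cdot)|)ds+o(1)(1+\cR^2).
\end{equation}
With respect to the time factor of $\nu_M$, the functions $e^{i\tau j/N}$ have
Gram matrix $\gamma_M^0((j-l)/N)$. Its row sums are at most
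$\gamma^0_M(0)+2N/(1-\alpha_0)$. Applying this for each $\xi$, we get for
large $T$
\begin{equation}\label{f2}
\frac1N\sum_j\|v_j\|_\cK^2\le\frac3{1-\alpha_0}\cR^2 .
\end{equation}
For $\rho\in\cP$ write $\int|f|\rho=\int f\rho'$ with $|\rho'|=\rho$. The
covariance of $W_{(1/M,1/M)}$ is non-negative and $\nu_M\le\nu_0\otimes\mu$, so
Cauchy--Schwarz gives $\int|f|\rho\le\cR\|\rho\|$. By Lemma \ref{maj}, for
every $r'>0$,
\begin{equation}\label{f3}
\int_0^1\kappa(|f(s,\cdot)|)ds\le\cE(r')+\frac{\cR^2}{2r'} .
\end{equation}

\emph{Step 2: the parameters.} Given $\delta$, choose $A\ge1$ with
$3\Lambda(y)\le\delta y^2$ for $y\ge A$. This is possible because $\alpha<3$.
Next choose $L\ge3$ with $2+(C_\delta+C_{\delta,A})L\le e^{\delta L}$, where
the constants are those of Lemma \ref{block}. Then choose $M$ so large that,
for large $T$, Lemma \ref{rough} applies and
$C_{\delta,L}\sqrt{\mathsf w}\,e^{\Lambda(A)(L+3)}\le1$. Put
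\[
y_j=\|v_j\|_\cK+2A\delta^{-2}\|\tilde v_j\|_\infty .
\]
If $y_j\le A$, Lemma \ref{block}(ii) gives
$\log\Theta_j\le L(\kappa(|v_j|)+2\delta)$. If $y_j>A$, Lemma \ref{block}(i)
gives $\log\Theta_j\le3L\Lambda(y_j)\le\delta Ly_j^2$. Summing over $j$ and
using \eqref{f1}--\eqref{f3}, we obtain for large $T$
\[
\frac1T\log Y\le\cE(r')+\frac{\cR^2}{2r'}+C_1\delta(1+\cR^2),
\]
where $C_1$ depends only on $\alpha_0$.

Choose $r'>r$, and then $\delta$, so that
\[
\cE(r')+C_1\delta\le\cE(r)+\frac\eta2,\qquad
c:=\frac r{2r'}+rC_1\delta<\frac12 .
\]
By \eqref{borell}, $\E e^{cT\cR^2}\le(1-2c)^{-1}$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

Each of \eqref{St}, \eqref{Sp} and \eqref{Kt} says that
\begin{equation}\label{all}
\log\|u(t,x)\|_p\sim(p^*t^\beta)^{\frac1{3-\alpha}}\cE
\end{equation}
when one of $t$ and $p$ tends to infinity. Since $\E u^p\le\E|u|^p$, the signed
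moments need only a lower bound.

\subsection{Upper bounds}

Let $r=p\wedge2$. By Lemma \ref{hyp} and Theorem \ref{up}, for large
$T\in L\mathbb N$ and all $n$,
\begin{equation}\label{un}
\Big(\frac{r\sigma^2}{p^*}\Big)^{n/2}
\Big(\int_{T-1}^T\|u_{n,\epsilon}(s,0)\|_p^rds\Big)^{1/r}\le e^{T(\cE(r)+\eta)} .
\end{equation}
Here $L$ and the threshold for $T$ depend on $p$ only through $r$. Let
$\epsilon\to0$, and use Fatou's lemma and \eqref{scal}. For every $t>0$ this
gives
\[
\|u_n(t,x)\|_p\le\Big(\frac{p^*t^\beta}{r\sigma^2(T-1)^\beta}\Big)^{n/2}
e^{T(\cE(r)+\eta)} .
\]
Take the least $T\in L\mathbb N$ with
$rT^{3-\alpha}\ge(1+\eta)^3p^*t^\beta$. When $p^*t^\beta$ is large, the first
factor is at most $(1+\eta)^{-n}$. Sum over $n$, use
$\cE(r)=r^{1/(3-\alpha)}\cE$, and let $\eta\to0$. This proves the upper bound
in \eqref{all} in all cases.

For the lower bounds we need that, for all $c,t>0$ and $p\ge1$,
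\begin{equation}\label{conv}
\sum_nc^nu_{n,\epsilon}(t,0)\longrightarrow\sum_nc^nu_n(t,0)\quad\text{in }L^p
\text{ as }\epsilon\to0 .
\end{equation}
By Wick's formula, positivity and stationarity in time,
$\|u_{n,\epsilon}(s,0)\|_2$ increases with $s$. So \eqref{un} with $p=2$ and
\eqref{scal} give
$\|u_{n,\epsilon}(t,0)\|_2\le(Ct^\beta T^{\alpha-3})^{n/2}e^{CT}$ for all $n$
and all small $\epsilon$. As $T$ may be taken arbitrarily large, \eqref{conv}
follows by dominated convergence.

\subsection{Lower bound for \eqref{St}}

By Lemma \ref{var} it is enough to consider $\rho\in\cP$ with $\rho>0$ and
$\inf_s\kappa(V_\rho(s,\cdot))>0$. Fix such a $\rho$ and write
$\bar\kappa=\int_0^1\kappa(V_\rho(s,\cdot))ds$. Put
\[
\cZ_\epsilon=\sigma\int_0^T\!\!\int_{\R^d}W_\epsilon(s,x)\rho(s/T,x)\,dx\,ds,\qquad
V_\epsilon(z)=\Cov\big(\sigma W_\epsilon(z),\cZ_\epsilon\big)\ge0 .
\]
Comparison of spectral measures gives $\Var\cZ_\epsilon\le T\|\rho\|^2$.

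\begin{lemma}\label{low}
Let $k\ge1$ be an integer, $0\le\theta\le1$ and
$X=(1-\theta)V_\epsilon+\sigma W_\epsilon$. Then
\[
\liminf_{T\to\infty}\frac1T\liminf_{\epsilon\to0}\log\E F(X;T,0)^k
\ge k\bar\kappa-\frac{\theta^2}2\|\rho\|^2 .
\]
The same bound, with $\theta=0$, holds for the deterministic potential
$X=V_\epsilon$.
\end{lemma}

\begin{proof}
\emph{Step 1: freezing time.} Fix $\eta\in(0,1)$ and divide $[0,1]$ into $m$
equal intervals $A_1,\dots,A_m$. Put $\rho_j=\int_{A_j}\rho(s,\cdot)ds$ and
\[
c^\epsilon_{jl}=T^{\alpha_0}\gamma^0_\epsilon\Big(T\frac{|j-l|+1}m\Big),\qquad
v_j^\epsilon=(1-\eta)\sum_lc_{jl}^\epsilon\,\gamma_\epsilon*\rho_l .
\]
The matrix $c^\epsilon$ is non-negative definite, being a mixture of matrices
$(e^{-\omega|j-l|})$. For $s\in TA_j$ and $s'\in TA_l$ we have
$\sigma^2\gamma_\epsilon^0(s-s')\ge c_{jl}^\epsilon/T$. In particular
$(1-\eta)V_\epsilon\ge v_j^\epsilon$ on $TA_j$.

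As $\epsilon\to0$, $c^\epsilon_{jl}\to c_{jl}=((|j-l|+1)/m)^{-\alpha_0}$, and
$v_j^\epsilon$ converges uniformly to a bounded continuous $v_j>0$ that does
not depend on $T$. On $A_j\times A_l$,
\[
(|s-s'|+2/m)^{-\alpha_0}\le c_{jl}\le|s-s'|^{-\alpha_0}.
\]
Hence $\max_j\sup_{s\in A_j}\|v_j-V_\rho(s,\cdot)\|_\infty\to0$ as $m\to\infty$
and $\eta\to0$. We may therefore choose $m$, $\eta$ and numbers
$0<\kappa_j<\kappa(v_j)$ whose average is as close to $\bar\kappa$ as we wish.
Choose smooth $0\le g_j\le1$, supported in a ball $B_R$ with $R\ge1$, such that
\begin{equation}\label{trial}
\int\big(v_jg_j^2-|\nabla g_j|^2\big)dx>\kappa_j^2\int g_j^2\,dx .
\end{equation}

Let $(w_j)$ be centered Gaussian fields on $\R^d$ with
$\Cov(w_j(x),w_l(x'))=(1-\eta)T^{-1}c^\epsilon_{jl}\gamma_\epsilon(x-x')$. In
the deterministic case take $w_j=0$. Define
\[
X_1(s,\cdot)=X_{1,j}:=(1-\theta)v_j^\epsilon+w_j,\qquad s\in TA_j .
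\]
Let $X_2$ be an independent Gaussian field whose mean and covariance are $\eta$
times those of $X$. By (G1), $\E F(X;T,0)^k\ge\E F(X_1+X_2;T,0)^k$.

\emph{Step 2: cutting the expansion.} Fix an even $N\ge2$. Expand
$F(X_1+X_2;T,0)$ into words in the letters $X_1,X_2$. Every product of $k$
words has non-negative expectation, so words may be discarded. We keep those in
\[
G\,{\cal C}\,({\cal G}\,{\cal C})^{mN}1\,(T,0),\qquad
{\cal G}=\sum_{n\ge0}(GX_1)^nG,\quad{\cal C}=(X_2G)^5X_2 .
\]
No word occurs twice here. Average over $X_2$, grouping its letters in
consecutive pairs. By (G1) we get a lower bound by replacing each $\cal C$ with
$\Sigma G\Sigma G\Sigma$, where $\Sigma=\E[X_2GX_2]$. What remains is a sum of
integrals of the non-negative functions $\E\prod_iX_1(z_i)$ against
non-negative kernels. So each kernel may be replaced by a smaller non-negative
one.

Let $D=2R+8$. Below, $c>0$ does not depend on $T$ or on small $\epsilon$. For
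$z,z'\in[0,T]\times B_{R+2D+2}$ with $|s-s'|\le1$, the moment
$\E X_2(z)X_2(z')$ is at least $cT^{-1}\gamma_\epsilon(x-x')$ in the random
case, and at least $c$ in the deterministic case. Moreover
\[
\int_0^1\!\!\int\gamma_\epsilon(x)G(s,dx)ds
=\int\frac{1-\cos|\xi|}{|\xi|^2}e^{-\epsilon_1|\xi|^2}\mu(d\xi)\ge c .
\]
In this region, therefore, $\Sigma$ dominates convolution with a measure of
mass $c/T$ on $\{|x|\le s\le1\}$. Three such displacements change $s-|x|$ by at
most $6$. By \eqref{G2}, the kernel of $\Sigma G\Sigma G\Sigma$ is at least
$cT^{-3}$ for
\begin{equation}\label{link}
z,z'\in[0,T]\times B_R,\qquad D-1\le s-s'\le2D+2 .
\end{equation}

Divide each $TA_j$ into $N$ slots of length $\ell=T/(mN)$. Measuring time from
the start of a slot in $TA_j$, put
\[
\psi_j=1_{[D,D+1]}(s)g_j(x),\qquad\psi_j'=1_{[\ell-D-1,\ell-D]}(s)g_j(x).
\]
By \eqref{link}, each inner copy of $\Sigma G\Sigma G\Sigma$ dominates $cT^{-3}$
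times the rank one kernel $\psi(z)\psi'(z')$, where $\psi'$ belongs to one slot
and $\psi$ to the next. For the first and the last copy, use the indicators of
$[0,1]\times B_1$ and $[T-1,T]\times B_1$ as the missing functions. Each
$\cal G$ now acts within one slot, where $X_1$ does not depend on time. Thus
all $N$ slots of $TA_j$ give the same factor $P_j(X_{1,j})$, where
\[
P_j(w)=\sum_{n\ge0}\int\psi_j'\cdot(Gw)^nG\psi_j\,dz .
\]
We have shown that
\begin{equation}\label{even}
\E F(X;T,0)^k\ge(cT^{-3})^{k(mN+1)}\,\E\Big[\prod_{j=1}^mP_j(X_{1,j})\Big]^{kN}.
\end{equation}

\emph{Step 3: the shift.} The power $kN$ is even, so (G2) applies. Take
$\cZ=\theta T\sum_l\int w_l\rho_l\,dx$. Then
$\Cov(w_j,\cZ)=\theta v_j^\epsilon$ and
$\Var\cZ\le\theta^2\Var\cZ_\epsilon\le\theta^2T\|\rho\|^2$. By (G2) and then
(G1), the last expectation in \eqref{even} is at least
\[
\exp\Big\{-\frac{kN}{kN-1}\frac{\theta^2T}2\|\rho\|^2\Big\}
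\prod_jP_j(v_j^\epsilon)^{kN}.
\]
With $H_j=\Delta+v_j$, as $\epsilon\to0$,
\[
P_j(v_j^\epsilon)\to P_j(v_j)=\int_{\ell-D-1}^{\ell-D}\!\int_D^{D+1}
\Big\langle g_j,\frac{\sinh((s-s')\sqrt{H_j})}{\sqrt{H_j}}g_j\Big\rangle ds'ds .
\]
For $s\ge0$ and all real $y$, $\sinh(s\sqrt y)/\sqrt y\ge-s$. By \eqref{trial},
the spectral measure of $H_j$ at $g_j$ charges $(\kappa_j^2,\infty)$. Hence
$P_j(v_j)\ge e^{\kappa_j\ell}$ for large $T$. The lower limit in the lemma is
therefore at least
\[
\frac km\sum_j\kappa_j-\frac{kN}{kN-1}\frac{\theta^2}2\|\rho\|^2 .
\]
Let $N\to\infty$, and then let the average of the $\kappa_j$ tend to
$\bar\kappa$.
\end{proof}

Consider the Stratonovich regime and take $T=t^{\beta/(3-\alpha)}$. By
\eqref{scal} and \eqref{conv}, $F(\sigma W_\epsilon;T,0)$ converges in every
$L^p$ to a variable with the law of $u(t,x)$. For an integer $p\ge1$,
Lemma \ref{low} with $k=p$ and $\theta=1$ gives
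\[
\liminf_{t\to\infty}\frac1T\log\E u^p(t,x)
\ge\sup_\rho\Big\{p\bar\kappa-\frac12\|\rho\|^2\Big\}=p\,\cE(p).
\]
This covers the signed moments and the case $p=1$. For real $p>1$ take
$\theta=1/p$. Apply (G2) with $\cZ=(1-\theta)\cZ_\epsilon$, and then
Lemma \ref{low} with $k=1$:
\[
\liminf_{t\to\infty}\frac1T\log\|u(t,x)\|_p
\ge\bar\kappa-\Big(\frac{(1-\theta)^2}{p-1}+\theta^2\Big)\frac{\|\rho\|^2}2
=\bar\kappa-\frac{\|\rho\|^2}{2p}.
\]
The supremum over $\rho$ is $\cE(p)$, and \eqref{St} is proved.

\subsection{Lower bounds for \eqref{Sp} and \eqref{Kt}}

This part follows the shift argument of \cite[Section 5.3]{CH}. In either
regime let $p\ge2$, $c=(p-1)^{-1/2}$ and $T=((p-1)t^\beta)^{1/(3-\alpha)}$. By
\eqref{scal} and \eqref{conv}, $\sum_n(c\sigma)^nu_{n,\epsilon}(T,0)$ converges
in $L^p$ to a variable with the law of $u(t,x)$. Apply (G2) with
$\cZ=\cZ_\epsilon/c$, which shifts $c\sigma W_\epsilon$ by $V_\epsilon$. The
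shifted expectation equals $F(V_\epsilon;T,0)$ in the Skorohod regime. By (G1)
it is at least this in the Stratonovich regime. Thus
\[
\|u(t,x)\|_p\ge e^{-T\|\rho\|^2/2}\liminf_{\epsilon\to0}F(V_\epsilon;T,0).
\]
The right side depends on $(t,p)$ only through $T$. The deterministic case of
Lemma \ref{low} gives $\log\|u(t,x)\|_p\ge T(\cE-o(1))$ as $T\to\infty$. This is
the lower bound in \eqref{Kt} and, since $p-1\sim p$, in \eqref{Sp}. Both
theorems are proved. \qed

\begin{proof}[Proof of Corollary \ref{co2}]
Let $Y=\log^+|u(t,x)|$. By \eqref{Sp},
\[
\lim_{y\to\infty}y^{-(4-\alpha)}\log\E e^{\theta y^{3-\alpha}Y}
=\cE\,t^{\frac\beta{3-\alpha}}\theta^{\frac{4-\alpha}{3-\alpha}},\qquad\theta>0 .
\]
For $\theta\le0$ the limit is $0$, because $0\le Y<\infty$. The limit is
differentiable on $\R$, so the G\"artner--Ellis theorem
\cite[Theorem 2.3.6]{DZ} applies to $Y/y$. The rate function is continuous and
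increasing on $[0,\infty)$, and its value at $1$ gives the stated constant.
\end{proof}

\section{Appendix}

\subsection{The variational constant}

\begin{lemma}\label{var}
We have $0<\cE<\infty$ and $\cE(r)=r^{1/(3-\alpha)}\cE$. The supremum defining
$\cE(r)$ may be restricted to $\rho>0$ with $\inf_s\kappa(V_\rho(s,\cdot))>0$.
\end{lemma}

\begin{proof}
The dilation $\rho^{(k)}(s,x)=k^{2+d-\alpha}\rho(s,kx)$ turns $V_\rho$ into
$k^2V_\rho(s,kx)$. It multiplies $\kappa$ by $k$ and $\|\rho\|^2$ by
$k^{4-\alpha}$. Taking $k^{3-\alpha}=r$ gives the scaling.

For $\rho_0=Ce^{-|x|^2}$ with $C$ large, $\inf_s\kappa(V_{\rho_0}(s,\cdot))>0$.
Testing with $\rho_0^{(k)}$ for small $k$ gives $\cE>0$. Adding $\rho_0^{(k)}$ to
any $\rho$ does not decrease $\kappa$, and it changes $\|\rho\|$ by $o(1)$ as
$k\to0$. This proves the last assertion.

The kernel $|s-s'|^{-\alpha_0}$ defines a bounded non-negative operator on
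$L^2[0,1]$. Applying it at each spatial frequency gives
$\int_0^1\|V_\rho(s,\cdot)\|_\cK^2ds\le C\|\rho\|^2$. The last bound of
Lemma \ref{vertex}(i), whose proof uses only $\alpha<4$, gives
$\int_0^1\kappa(V_\rho(s,\cdot))ds\le C\|\rho\|^{2/(4-\alpha)}$. Since
$\alpha<3$, $\cE$ is finite.
\end{proof}

\begin{lemma}\label{maj}
Let $f\ge0$ be bounded and continuous on $[0,1]\times\R^d$, with
$\int f\rho\le R\|\rho\|$ for all $\rho\in\cP$. Then
$\int_0^1\kappa(f(s,\cdot))ds\le\cE(r)+R^2/(2r)$ for every $r>0$.
\end{lemma}

\begin{proof}
Let $\rho_n\in\cP$ be a maximizing sequence for $\int f\rho-\frac12\|\rho\|^2$.
Replacing each $\rho_n$ by its best multiple, we may assume
$\|\rho_n\|^2=\int f\rho_n$, so that $\|\rho_n\|\le R$. By the parallelogram law
the sequence is Cauchy for $\|\cdot\|$. Compare $\rho_n$ with $\rho_n+c\rho$, and
let $n\to\infty$ and then $c\downarrow0$. This gives
\[
\lim_n\int V_{\rho_n}\rho\ge\int f\rho,\qquad\rho\in\cP .
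\]
For $g\in C_c^\infty(\R^d)$ we have $\|a\otimes g^2\|\le C_g\|a\|_{L^2[0,1]}$.
Hence $s\mapsto\int V_{\rho_n}(s,x)g^2dx$ converges in $L^2[0,1]$, and its limit
is at least $\int f(s,x)g^2dx$ almost everywhere. Pass to a subsequence that
converges almost everywhere for all $g$ in a countable dense subset of
${\cal F}_d$. Then
$\liminf_n\kappa(V_{\rho_n}(s,\cdot))\ge\kappa(f(s,\cdot))$ for almost every
$s$. Fatou's lemma and the definition of $\cE(r)$ finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co1}]
Only \eqref{comp} remains. Let $a=\|\rho\|$. The map $s\mapsto V_\rho(s,\cdot)$
is continuous in the supremum norm, so nearly optimal functions $g(s,\cdot)$
for $\kappa(V_\rho(s,\cdot))$ can be chosen piecewise constant in $s$. By
Jensen's inequality, Cauchy--Schwarz and a dilation of $g$,
\[
\Big(\int_0^1\kappa(V_\rho(s,\cdot))ds\Big)^2
\le\sup_g\Big\{a\|g^2\|-\int_0^1\!\!\int|\nabla_xg|^2dx\,ds\Big\}
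=a^{\frac4{4-\alpha}}\cM .
\]
Maximizing $a^{2/(4-\alpha)}\cM^{1/2}-a^2/2$ gives the first inequality in
\eqref{comp}. The ratio of $\cE_*$ to the middle term of \eqref{comp}, raised
to the power $2(3-\alpha)$, is
\[
\frac{(\beta-\alpha_0)^{\beta-\alpha_0}(\beta+\alpha_0)^{\beta+\alpha_0}}{\beta^{2\beta}} .
\]
This exceeds $1$ by the strict convexity of $y\log y$.
\end{proof}

\subsection{Two bounds on pair partitions}

\begin{lemma}\label{pair}
\begin{enumerate}
\item[(i)] Let $\cal D$ be a pair partition of $\{1,\dots,2n\}$, and let
$D_0,\dots,D_{2n}$ be bounded operators on a separable Hilbert space
$\mathsf H$. For each $(j,l)\in\cal D$ with $j<l$, let $A_j,A_l$ be bounded,
strongly measurable operator-valued functions on a common finite measure space
with measure $\Pi_{jl}$. Suppose that
\[
\int\|A_j^*\psi\|^2d\Pi_{jl}\le a_j^2\|\psi\|^2,\qquad
\int\|A_l\psi\|^2d\Pi_{jl}\le a_l^2\|\psi\|^2 .
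\]
Then
\[
\Big\|\int D_0A_1D_1\cdots A_{2n}D_{2n}\prod_{\cal D}d\Pi_{jl}\Big\|
\le\prod_j\|D_j\|\prod_ja_j .
\]
\item[(ii)] Let $(\mathsf w_{jl})$ be a symmetric matrix with non-negative
entries and row sums at most $\mathsf w$. Take $2k_j$ objects of type $j$, and
give a pair of types $j,l$ the weight $\mathsf w_{jl}$. The sum over all pair
partitions of the product of the weights is at most
$\prod_j(2e\mathsf wk_j)^{k_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Read the product from right to left. The right member of a pair is the map
$\psi\mapsto A_l(\cdot)\psi$ from $\mathsf H$ to $L^2(\Pi_{jl};\mathsf H)$, of
norm at most $a_l$. The left member is the map $f\mapsto\int A_jf\,d\Pi_{jl}$.
It is the adjoint of $\psi\mapsto A_j^*(\cdot)\psi$, so its norm is at most
$a_j$. Every map acts as the identity in the variables of the other open pairs,
which does not change its norm.

(ii) The sum is $\prod_j(2k_j)!$ times the coefficient of $\prod_jx_j^{2k_j}$ in
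$\exp\{\frac12\sum\mathsf w_{jl}x_jx_l\}$. All coefficients are non-negative,
so for $x_j\ge0$ the sum is at most
$\prod_j(2k_j)!\,x_j^{-2k_j}e^{\mathsf wx_j^2/2}$. Take $x_j^2=2k_j/\mathsf w$
and use $(2k)!\le(2k)^{2k}$.
\end{proof}

\end{document}
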